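\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Exclusion and Coexistence in A Chemostat Model\\ with Monotone Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the classical chemostat with one nutrient, constant yields and increasing growth functions. A long-standing question asks whether the species with the lowest break-even concentration always excludes the others when removal rates differ from the dilution rate. We show that the answer is negative, even for concave growth functions and a common removal rate. Any prescribed set of two or more species can be the set of survivors on a stable periodic orbit. Moreover, every Kolmogorov system of $n$ species is reproduced, to any accuracy in the $C^1$ norm, on an attracting manifold of a chemostat with $n+2$ species. In the other direction, exclusion holds for all increasing growth functions if no removal rate exceeds the dilution rate. For a common removal rate we also obtain a criterion for exclusion that is optimal up to an absolute constant.

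\medskip
\noindent{\bf Running Title.} Exclusion and Coexistence in A Chemostat
\end{abstract}

\section{Introduction}\label{sec:int}
The chemostat has served for decades as the reference model of competition for a single resource; see the monograph \cite{SW}. It describes a well-stirred vessel with two kinds of content:
\begin{itemize}
\item $(S)$: a nutrient, supplied and washed out at constant rates,
\item $(x_i)$: species $i=1,\dots,N$, which interact only by consuming the nutrient.
\end{itemize}
After the constant yields are scaled out, the concentrations satisfy
\begin{equation}\label{e:chem}
\begin{cases}
\dot S=D(S^0-S)-\sum_{i=1}^N f_i(S)x_i,\\
\dot x_i=\big(f_i(S)-D_i\big)x_i,\qquad i=1,\dots,N.
\end{cases}
\end{equation}
Here $S^0>0$ is the input concentration, $D>0$ is the dilution rate, and $D_i>0$ is the removal rate of species $i$. Mortality makes $D_i$ larger than $D$, and retention of biomass makes it smaller. The growth function $f_i$ is increasing, with $f_i(0)=0$. The same equations describe an SIR epidemic with $N$ strains, complete cross-immunity and incidences $f_i(S)x_i$.

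The break-even concentration $\lambda_i$ is defined by $f_i(\lambda_i)=D_i$, with $\lambda_i=\infty$ if there is no solution. Suppose that
\begin{equation}\label{e:order}
\lambda_1<\min\{S^0,\lambda_2,\dots,\lambda_N\}.
\end{equation}
The \emph{competitive exclusion principle} asserts that every solution with $x_1(0)>0$ converges to
$$\mathbf e=(\lambda_1,x_1^*,0,\dots,0),\qquad x_1^*=D(S^0-\lambda_1)/D_1 .$$
When all $D_i$ equal $D$, it was proved by Hsu, Hubbell and Waltman \cite{HHW} for Monod functions $m_iS/(K_i+S)$, and by Armstrong and McGehee \cite{AM} for increasing functions; see also \cite{BW}. Hsu \cite{Hsu} treated Monod functions with arbitrary $D_i$, and Bremermann and Thieme \cite{BT} obtained an epidemic version for bilinear incidence. Wolkowicz and Lu \cite{WL}, and later Sari and Mazenc \cite{SM}, found Lyapunov functions under conditions that compare the shapes of the $f_i$. Wolkowicz and Xia \cite{WX} and Li \cite{Li} allowed removal rates close to $D$, with a tolerance depending on the gap between break-even concentrations or on the shapes of the $f_i$. Fiedler and Hsu \cite{FH} gave conditions ruling out periodic orbits.

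Whether the principle holds for \emph{all} increasing growth functions and \emph{all} removal rates is a well-known problem \cite{SW,DLS,SM}, which to our knowledge has remained open. Oscillations can sustain several species on one resource, but the known examples leave the class \eqref{e:chem}. They use periodic forcing \cite{SW}, variable yields \cite{PW}, or a resource that reproduces \cite{AM}. In \eqref{e:chem} a single species has no periodic orbit, and $\mathbf e$ is always locally stable.

We settle the problem using the approach that Dieu, Nguyen, Du and Yin \cite{DNDY} took to a stochastic SIR model. Rather than search for a global Lyapunov function, they average the growth rate of the rare population against the invariant measure of the boundary dynamics. This threshold governs the change of the logarithm of the population over a long fixed time. Deterministic criteria of this kind go back to Hofbauer \cite{Hof} and Schreiber \cite{Sch}.

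We use thresholds in both directions. To prove exclusion, we identify all invariant measures on the boundary and find that the threshold of species 1 is positive for each. To disprove it, we build a boundary measure carried by a stable cycle of two species. We then show that the thresholds of further species, as functions of their own abundances, can be prescribed at will. The outcome is an analogue for the chemostat of Smale's theorem \cite{Sma} on competitive systems.

Section \ref{sec:thr} defines the thresholds and contains the proofs. Theorem \ref{thm:excl} gives the conditions for exclusion, Theorem \ref{thm:univ} realizes arbitrary dynamics, and Theorem \ref{thm:surv} gives the counterexamples to the principle. Section \ref{sec:ex} compares these results with earlier ones and presents examples.

\section{Thresholds for Exclusion and Coexistence}\label{sec:thr}
Throughout, $f_i\in C^1[0,\infty)$, $f_i(0)=0$, and $f_i'>0$ on $(0,\infty)$. Dots denote time derivatives, and primes denote derivatives in the nutrient concentration. Put $X=\sum_i x_i$. Then
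\begin{equation}\label{e:mass}
\dot S+\dot X=D(S^0-S)-\sum_iD_ix_i ,
\end{equation}
so the compact set $\Delta_L=\{(S,x)\in\R_+^{N+1}:S+X\le L\}$ is forward invariant for all large $L$.

By an invariant measure we mean a compactly supported invariant probability measure. Each point of its support lies on a solution that is bounded on all of $\R$. Such a solution has $S\le S^0$, since $\dot S\le D(S^0-S)$. The \emph{threshold} of species $i$ against an invariant measure $\mu$ is
\begin{equation}\label{e:thr}
r_i(\mu)=\int\big(f_i(S)-D_i\big)\,d\mu .
\end{equation}
If $\mu$ is ergodic, each $x_i$ is either positive or zero $\mu$-almost everywhere. Let $A(\mu)$ be the set of species for which it is positive. For these species, Birkhoff's theorem gives $t^{-1}\ln x_i(t)\to r_i(\mu)$ almost everywhere, so by Poincar\'e recurrence
\begin{equation}\label{e:zero}
r_i(\mu)=0\qquad\text{for } i\in A(\mu).
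\end{equation}
In particular $\lambda_i<\infty$ for $i\in A(\mu)$. When all the $D_i$ have a common value $D_*$, we also use the dimensionless number
\begin{equation}\label{e:R}
\cR=\Big(\frac1D-\frac1{D_*}\Big)\Big(\max_i f_i(S^0)-D_*\Big).
\end{equation}

\subsection{Case 1: Slow removal}
\begin{thm}\label{thm:excl}
Assume \eqref{e:order} and one of the following conditions:
\begin{enumerate}
\item[\rm(a)] $D_i\le D$ for all $i$;
\item[\rm(b)] $D_i=D_*$ for all $i$, and $\cR<1$.
\end{enumerate}
Then every solution of \eqref{e:chem} with $x_1(0)>0$ converges to $\mathbf e$.
\end{thm}

\begin{proof}
We first show that every ergodic measure $\mu$ satisfies
\begin{equation}\label{e:claim}
S=\lambda_i\quad\mu\text{-a.e., for each } i\in A(\mu).
\end{equation}
We may assume that $A(\mu)\ne\emptyset$. Until \eqref{e:claim} is proved, all sums run over $A(\mu)$.

Suppose that (a) holds. Along a bounded entire solution in the support of $\mu$, set
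$$w=D(S^0-S)-\sum_i\max\{f_i(S),D_i\}\,x_i,\qquad \Gamma=\sum_i\big(D_i-f_i(S)\big)^+x_i .$$
Then $\dot S=w+\Gamma$. The function $w$ is Lipschitz in $t$, and for almost every $t$,
$$\dot w=-(D+\alpha)\dot S-\sum_i\max\{f_i(S),D_i\}\,\dot x_i,\qquad \alpha=\sum_{i:\,\lambda_i<S}f_i'(S)x_i\ge0 .$$
Only species with $f_i(S)<D_i$ have $\dot x_i<0$. Hence
$$-\sum_i\max\{f_i(S),D_i\}\,\dot x_i\le\sum_iD_i\big(D_i-f_i(S)\big)^+x_i\le D\Gamma ,$$
and therefore $\dot w\le-(D+\alpha)w$. It follows that $w^+(t)\le e^{-D(t-t_0)}w^+(t_0)$ for $t_0<t$. Letting $t_0\to-\infty$ gives $w\le0$.

Let $j\in A(\mu)$ have the largest break-even concentration. Whenever $S\ge\lambda_j$ we have $\Gamma=0$, so $\dot S\le0$. Thus a solution in the support of $\mu$ never leaves $\{S\le\lambda_j\}$ once it has entered. This set has positive measure because $r_j(\mu)=0$, so it has full measure by ergodicity. Using $r_j(\mu)=0$ again, we get $S=\lambda_j$ almost everywhere. Now \eqref{e:zero} gives $\lambda_i=\lambda_j$ for all $i\in A(\mu)$, which proves \eqref{e:claim}.

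Suppose that (b) holds. By the previous case we may assume $D_*>D$. The argument is modeled on Popov's multiplier method in control theory. Write $\av{\cdot}$ for the integral against $\mu$; the time derivative of any $C^1$ function of the state has mean zero. Thus
$$P:=\av{S\dot X}=\sum_i\big\langle(S-\lambda_i)(f_i(S)-D_*)x_i\big\rangle\ge0,$$
and \eqref{e:claim} is equivalent to $P=0$. Assume $P>0$, and define $\vartheta$ by $\av{\dot S\dot X}=-\vartheta P$.

Let $m=\max_if_i(S^0)-D_*>0$ and $\Phi_i(S)=\int_{\lambda_i}^S(f_i(s)-D_*)\,ds$. Then
$$0\le\Phi_i(S)\le(S-\lambda_i)(f_i(S)-D_*).$$
Averaging the time derivative of $\sum_ix_i\Phi_i(S)$, we obtain
$$\vartheta P=\sum_i\big\langle(f_i(S)-D_*)\Phi_i(S)x_i\big\rangle\le mP .$$
Next, multiply \eqref{e:mass} by $\dot X$ and by $\dot S$ in turn, and average. Since $\av{X\dot S}=-P$, this gives
$$\av{\dot X^2}=(\vartheta-D)P,\qquad \av{\dot S^2}=(\vartheta+D_*)P .$$
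By the Cauchy--Schwarz inequality, $\vartheta^2\le(\vartheta-D)(\vartheta+D_*)$. Hence $DD_*\le\vartheta(D_*-D)\le m(D_*-D)$, which contradicts $\cR<1$. So \eqref{e:claim} holds in this case too.

We now turn to the boundary $\{x_1=0\}$. Define $r>0$ by
$$3r=f_1\big(\min\{S^0,\lambda_2,\dots,\lambda_N\}\big)-D_1 .$$
An ergodic measure with $A(\mu)=\emptyset$ has $S=S^0$. By \eqref{e:claim} and the ergodic decomposition, $r_1(\mu)\ge3r$ for every invariant measure on $\{x_1=0\}$.

Fix a solution with $x_1(0)>0$ and a forward invariant $\Delta_L$ containing it. There is $T^*>0$ such that
$$\int_0^{T^*}\big(f_1(S(t))-D_1\big)\,dt\ge2rT^*$$
for all solutions starting in $\Delta_L\cap\{x_1=0\}$. Otherwise, occupation measures over intervals of length tending to infinity would have a limit point $\mu$ that is invariant, lives on $\{x_1=0\}$, and has $r_1(\mu)\le2r$. By uniform continuity, there is $\beta>0$ such that, along our solution,
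$$\ln x_1(t+T^*)\ge\ln x_1(t)+rT^*\qquad\text{whenever } x_1(t)\le\beta .$$
At all times we also have $\frac{d}{dt}\ln x_1\ge-D_1$. By induction, $x_1(kT^*)\ge\min\{x_1(0),\beta e^{-D_1T^*}\}$ for every integer $k\ge0$, and so $\inf_{t\ge0}x_1(t)>0$.

The $\omega$-limit set of the solution therefore carries an ergodic measure with $1\in A(\mu)$. By \eqref{e:claim} and \eqref{e:order}, this measure is the point mass at $\mathbf e$, so $\mathbf e$ is an $\omega$-limit point. The Jacobian at $\mathbf e$ is block triangular. It has the eigenvalues $f_i(\lambda_1)-D_i<0$ for $i\ge2$, and a $2\times2$ block with trace $-D-f_1'(\lambda_1)x_1^*<0$ and determinant $D_1f_1'(\lambda_1)x_1^*>0$. Thus $\mathbf e$ is asymptotically stable, and the solution converges to it.
\end{proof}

\subsection{Case 2: Fast removal}
We now construct chemostats in which $D_*/D$ is large. Let $N=n+2$ with $n\ge0$. Until Theorem \ref{thm:surv}, the species are labeled $a,b,1,\dots,n$, without regard to the order of their break-even concentrations. We call $a,b$ the residents and $1,\dots,n$ the invaders.

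Let $G(s)=s-1-\ln s$. A function $H\in C_c^\infty(0,\infty)$ is \emph{admissible} if it is supported in $\{0<G<1/2\}$ and $\|H^{(j)}\|_\infty\le1/20$ for $0\le j\le3$. On such a support $s<3$, so $G''>1/9$ and $G'''<-2/27$ there. Hence
\begin{equation}\label{e:convex}
(G+H)''>0,\qquad (G+H)'''<0\qquad\text{on }(0,\infty).
\end{equation}
Take $H_a=0$, admissible functions $H_b,H_1,\dots,H_n$, a number $\kappa>0$, and distinct numbers $\theta_i>0$. For small $\delta>0$, define
\begin{equation}\label{e:par}
\begin{gathered}
D=\kappa\delta,\qquad S^0=\frac1{\kappa\delta^2},\qquad D_i=D_*=\frac1{\delta^2},\qquad \lambda_i=1+\theta_i\delta^2,\\
f_i(s)=D_*\,\frac{\lambda_i+\delta^3}{\lambda_i}\cdot\frac{s}{s+\delta^3}+\delta H_i'(s).
\end{gathered}
\end{equation}
Thus $f_i$ is a Monod function plus a small bump. We have $f_i=D_*+\delta g_i$, where
\begin{equation}\label{e:g}
g_i(s)=\frac{s-\lambda_i}{\lambda_i(s+\delta^3)}+H_i'(s)=G'(s)+H_i'(s)+O(\delta^2)
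\end{equation}
on compact subsets of $(0,\infty)$, together with all derivatives. By \eqref{e:convex}, for small $\delta$ we have $f_i'>0$ and $f_i''<0$ on $[0,\infty)$. Since $H_i$ vanishes near $1$, the break-even concentration of species $i$ is indeed $\lambda_i$. These concentrations are less than $S^0$ and are ordered like the $\theta_i$. Finally, $g_i(S^0)<1$, so
\begin{equation}\label{e:Rbound}
\cR<1/\kappa .
\end{equation}

Where $x_a>0$, introduce the variables $\xi$, $q_i$ ($i\ne a$) and $p_i$ by
$$X=\delta(1+\delta\xi),\qquad q_i=\frac{x_i}{x_a},\qquad p_i=\frac{x_i}{X}.$$
The frequencies $p$ are smooth functions of $q$. With $\bar g=\sum_ip_ig_i(S)$, system \eqref{e:chem} becomes
\begin{equation}\label{e:new}
\begin{cases}
\dot S=-\xi-\kappa\delta S-\delta^2(1+\delta\xi)\bar g,\\
\dot\xi=(1+\delta\xi)\bar g,\\
\dot q_i=\delta q_i\big(g_i(S)-g_a(S)\big).
\end{cases}
\end{equation}
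This system is smooth in $\delta$ near $0$, and it also makes sense for slightly negative $q_i$. Put
$$\bar H=\sum_ip_iH_i,\qquad W_p=G+\bar H .$$
At $\delta=0$ the vector $q$ is constant, and $\dot S=-\xi$, $\dot\xi=W_p'(S)$. The potential $W_p$ is strictly convex, tends to infinity at $0$ and at $\infty$, and has minimum $W_p(1)=0$. So each level curve $\xi^2/2+W_p(S)=E>0$ is a periodic orbit. Let $T(E,p)$ be its period and $\cA(E,p)$ the area it encloses, and recall that $\partial_E\cA=T$.

We use $(E,q)$, with $E=\xi^2/2$, as coordinates on the section $\Sigma=\{S=1,\ \xi<0\}$. Let $\rho(u)=\sqrt{2/u}$.

\begin{lem}\label{lem:ret}
For $E$ near $1$, $q$ near any given nonnegative vector, and $\delta$ near $0$, the first return map of \eqref{e:new} to $\Sigma$ is
\begin{equation}\label{e:ret}
E^+=E+\delta\,\cE(E,p)+O(\delta^2),\qquad q_i^+=q_i\exp\big(\delta\Lambda_i(E,p)+O(\delta^2)\big),
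\end{equation}
where
\begin{align}
\Lambda_i(E,p)&=\int H_i'\,\rho(E-W_p)\,ds,\label{e:Lam}\\
\cE(E,p)&=\int\Big(\sum_ip_iH_iH_i'-\bar H\bar H'\Big)\rho(E-W_p)\,ds-\kappa\cA(E,p).\label{e:En}
\end{align}
Each remainder is $\delta^2$ times a smooth function of $(E,q,\delta)$. If the $H_i$ vary smoothly in a finite-dimensional space, this function is also smooth in the parameters.
\end{lem}

\begin{proof}
At $\delta=0$ each periodic orbit crosses $\Sigma$ once per period, transversally. Hence the return time and the orbit up to that time are smooth in all variables and parameters. To first order in $\delta$, we may therefore integrate along the unperturbed orbit.

On the supports of the $H_i$ we have $W_p<3/4<E$. The unperturbed orbit passes each such point $s$ twice, with speed $\sqrt{2(E-W_p(s))}$. So $\oint\varphi(S)\,dt=\int\varphi\,\rho(E-W_p)\,ds$ for every $\varphi$ supported there. Since $g_i-g_a=H_i'+O(\delta^2)$, the formula for $q_i^+$ follows.

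The function $\xi^2/2+W_p(S)$ equals $E$ on $\Sigma$. Using $\bar g=W_p'+O(\delta^2)$ and $\dot p_i=\delta p_i(g_i-\bar g)$, we find that its time derivative is
$$\delta\Big[\xi^2W_p'(S)-\kappa SW_p'(S)+\sum_ip_i\big(H_i'-\bar H'\big)H_i\Big]+O(\delta^2).$$
On the unperturbed orbit $W_p'\,dt=d\xi$. Since $\oint\xi^2d\xi=0$ and $\oint S\,d\xi=\oint\xi^2dt=\cA$, we obtain \eqref{e:En}.
\end{proof}

To leading order, $\delta\Lambda_i/T$ is the threshold \eqref{e:thr} of species $i$ against the occupation measure of the orbit, minus that of species $a$. The integral in \eqref{e:En} is the energy supplied by the change of composition within one cycle. It vanishes for a single species. We show next that two species can supply enough to balance the damping term $\kappa\cA$.

On $\{G<1/2\}$, let $\rho_j(s)=\rho^{(j)}(1-G(s))$ for $j\ge0$. The derivative $\rho_j'$ is a nonzero multiple of $G'(1-G)^{-j-3/2}$. Consequently,
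\begin{equation}\label{e:indep}
\rho_0',\rho_1',\dots\ \text{ are linearly independent on every open interval in }\{0<G<1/2\}.
\end{equation}
We will use the two intervals
$$I_b=\{s<1:0<G(s)<1/4\},\qquad I=\{s>1:1/4<G(s)<1/2\}.$$

\begin{lem}\label{lem:res}
There are an admissible $H_b$ supported in $I_b$ and a number $\kappa>0$ with the following property. On the boundary $q_1=\dots=q_n=0$, the planar vector field $(\cE,\,q_b\Lambda_b)$ vanishes at $(E,q_b)=(1,1/2)$, and both eigenvalues of its Jacobian $J$ there have negative real part.
\end{lem}

\begin{proof}
Use $p=p_b=q_b/(1+q_b)$ as the second coordinate, so that the point in question is $(1,1/3)$. The vector field becomes
$$\big(p(1-p)Q-\kappa\cA,\ \ p(1-p)\Lambda_b\big),$$
where
$$\Lambda_b=\int H_b'\,\rho(E-G-pH_b)\,ds,\qquad Q=\int H_bH_b'\,\rho(E-G-pH_b)\,ds .$$
Note that $\partial_p\Lambda_b=-\partial_EQ$.

By \eqref{e:indep} and integration by parts, there are $K_0,K_1\in C_c^\infty(I_b)$ such that $(\int K_l'\rho_j\,ds)_{l,j=0,1}$ is the identity matrix. Take $H_b=-\zeta(K_1+\nu K_0)$ with small $\zeta>0$. The function $\zeta^{-1}\Lambda_b(1,1/3)$ is smooth in $(\zeta,\nu)$ and equals $-\nu$ at $\zeta=0$. The implicit function theorem gives $\nu=O(\zeta)$ with $\Lambda_b(1,1/3)=0$. With this choice, at $(1,1/3)$,
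$$\partial_E\Lambda_b=-\zeta+O(\zeta^2),\qquad Q=c_0\zeta^2+O(\zeta^3),\qquad c_0=-\frac12\int K_1^2\rho_0'\,ds .$$
We have $c_0>0$, because $\rho_0'<0$ on $I_b$. Set $\kappa=\frac29Q/\cA$, evaluated at $(1,1/3)$. Then $0<\kappa=O(\zeta^2)$, and the field vanishes at $(1,1/3)$. Its Jacobian there is
$$\begin{pmatrix}
\frac29\partial_EQ-\kappa T&\ \frac13Q+\frac29\partial_pQ-\kappa\,\partial_p\cA\\[3pt]
\frac29\partial_E\Lambda_b&-\frac29\partial_EQ
\end{pmatrix}.$$
The trace is $-\kappa T<0$. Moreover $\partial_EQ=O(\zeta^2)$, $\partial_pQ=O(\zeta^3)$, and
$$\partial_p\cA=-\int H_b\,\rho(E-W_p)\,ds=O(\zeta).$$
So the determinant is $\frac2{27}c_0\zeta^3+O(\zeta^4)$. For small $\zeta$ it is positive and $H_b$ is admissible.
\end{proof}

From now on $H_b$ and $\kappa$ are fixed. They do not depend on the invaders, so $\cR_*:=1/\kappa$ is an absolute constant.

Let $\sigma$ be the decreasing involution of $(0,\infty)$ with $G\circ\sigma=G$. We will choose $H=(H_1,\dots,H_n)$ supported in $I\cup\sigma(I)$, which is disjoint from $I_b$. By \eqref{e:Lam}, the functions $\Lambda_1,\dots,\Lambda_n$ then depend only on $E$ and $\hat p=(p_1,\dots,p_n)$.

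Fix $k\ge1$, and let $\cP_k$ be the space of $\R^n$-valued polynomials of degree at most $k$ in $(E-1,\hat p)$. The Taylor polynomial of $(\Lambda_1,\dots,\Lambda_n)$ at $(1,0)$ is $\cT(H)\in\cP_k$, where, in multi-index notation,
\begin{equation}\label{e:jet}
\cT(H)_i=\sum_{l+|\gamma|\le k}\frac{(E-1)^l(-\hat p)^\gamma}{l!\,\gamma!}\int H_i'\,H^\gamma\rho_{l+|\gamma|}\,ds .
\end{equation}
This formula defines $\cT(H)$ for every $H\in C_c^\infty(I\cup\sigma(I),\R^n)$. The next lemma shows that the thresholds can be prescribed to any finite order. The strategy of realizing jets on an invariant manifold is familiar from the work of Pol\'a\v cik \cite{Pol} on parabolic equations.

\begin{lem}\label{lem:jet}
There is a smooth map $Z\mapsto H^Z$, from a neighborhood of $0$ in $\cP_k$ into a finite-dimensional subspace of $C_c^\infty(I\cup\sigma(I),\R^n)$, such that the components of $H^Z$ are admissible and $\cT(H^Z)=Z$.
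\end{lem}

\begin{proof}
The map $\cT$ is additive on functions with disjoint supports. Also $\cT(H\circ\sigma)=-\cT(H)$, because $\sigma$ reverses orientation and preserves every $\rho_j$.

Let $\ell$ be a nonzero linear functional on $\cP_k$, and let $I'\subset I$ be an open interval. We claim that $\ell\circ\cT$ is not identically zero on $C_c^\infty(I',\R^n)$. By \eqref{e:jet},
$$\ell(\cT(H))=\int\sum_iL_i(s,H(s))H_i'(s)\,ds,\qquad L_i(s,h)=\sum_{|\gamma|\le j\le k}c_{i\gamma j}\,h^\gamma\rho_j(s),$$
where the $c_{i\gamma j}$ are not all zero. If this functional vanished identically, every $H$ would satisfy its Euler--Lagrange equations
$$\partial_sL_i(s,H)=\sum_m\big(\partial_{h_i}L_m-\partial_{h_m}L_i\big)(s,H)\,H_m'\qquad\text{on } I' .$$
Given $s\in I'$ and $h\in\R^n$, choose $H$ with $H(s)=h$ and $H'(s)=0$. We get $\partial_sL_i=0$ on $I'\times\R^n$. By \eqref{e:indep}, all $c_{i\gamma j}$ vanish. This contradiction proves the claim.

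If $\ell(\cT(H))\ne0$, then $t\mapsto\ell(\cT(tH))$ is a nonconstant polynomial, so its derivative is nonzero for all small $t>0$. After replacing $H$ by any sufficiently small positive multiple, we thus have $\frac{d}{dt}\big|_{t=1}\ell(\cT(tH))\ne0$.

Let $M=\dim\cP_k$, and take disjoint open intervals $I_1,\dots,I_M$ in $I$. Choose $H^{(m)}\in C_c^\infty(I_m,\R^n)$ successively so that the vectors
$$Z_m=\frac{d}{dt}\Big|_{t=1}\cT(tH^{(m)})$$
are linearly independent. At step $m$, this is done by applying the preceding paragraph to a nonzero $\ell$ that annihilates $Z_1,\dots,Z_{m-1}$. We may also require the components of $2H^{(m)}$ and of $H^{(m)}\circ\sigma$ to be admissible. For $t\in(-1,1)^M$, put
$$H[t]=\sum_{m=1}^M\Big((1+t_m)H^{(m)}+H^{(m)}\circ\sigma\Big).$$
The $2M$ summands have disjoint supports. Hence the components of $H[t]$ are admissible, and
$$\cT(H[t])=\sum_{m=1}^M\Big(\cT\big((1+t_m)H^{(m)}\big)-\cT\big(H^{(m)}\big)\Big).$$
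This map of $t$ vanishes at $0$, and its derivative there has columns $Z_1,\dots,Z_M$. The inverse function theorem finishes the proof.
\end{proof}

We also need an invariant manifold for maps close to the identity. We include the classical graph transform argument to show that it is uniform in $\delta$. By Lemma \ref{lem:res}, there are a Euclidean norm on $\R^2$ and $c>0$ such that $\|\mathrm{Id}+\delta J\|\le1-2c\delta$ for small $\delta>0$. We use this norm below.

\begin{lem}\label{lem:graph}
Consider a map of $\R^2\times\R^n$ of the form
$$v^+=(\mathrm{Id}+\delta J)v+\delta\eps B_1(v,z),\qquad z^+=z+\delta\eps B_2(v,z),$$
where $\|B_1\|_{C^2},\|B_2\|_{C^2}\le C_0$. If $\delta,\eps>0$ are small enough, depending only on $C_0$ and $n$, there is $\psi\in C^1(\R^n,\R^2)$ with $|\psi|\le1$, $\|\nabla\psi\|\le1$, and
$$|v^+-\psi(z^+)|\le(1-c\delta)\,|v-\psi(z)|\qquad\text{for all }(v,z).$$
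\end{lem}

\begin{proof}
Let $\mathcal X$ be the set of $C^2$ maps $\psi:\R^n\to\R^2$ whose derivatives of orders $0,1,2$ are bounded by $1$. Constants $C$ depend only on $C_0$ and $n$. For $\psi\in\mathcal X$, the map $\phi(z)=z+\delta\eps B_2(\psi(z),z)$ is a diffeomorphism of $\R^n$, with $\|\nabla\phi^{-1}\|\le1+C\delta\eps$ and $\|\nabla^2\phi^{-1}\|\le C\delta\eps$. The image of the graph of $\psi$ is the graph of
$$\mathcal G\psi=\big[(\mathrm{Id}+\delta J)\psi+\delta\eps B_1(\psi,\cdot)\big]\circ\phi^{-1}.$$
By the chain rule, the derivatives of $\mathcal G\psi$ of orders $0,1,2$ are bounded by $1-2c\delta+C\delta\eps$. So $\mathcal G\psi\in\mathcal X$ for small $\eps$.

Compare the image of $(v,z)$ with that of $(\psi(z),z)$. The latter lies on the graph of the $1$-Lipschitz map $\mathcal G\psi$. Hence, for small $\eps$,
\begin{equation}\label{e:contr}
|v^+-\mathcal G\psi(z^+)|\le(1-2c\delta+C\delta\eps)|v-\psi(z)|\le(1-c\delta)|v-\psi(z)| .
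\end{equation}
Taking $v=\tilde\psi(z)$ with $\tilde\psi\in\mathcal X$ shows that $\mathcal G$ contracts the supremum norm. Thus the iterates $\mathcal G^m0$ converge uniformly to some $\psi$. By the Arzel\`a--Ascoli theorem, $\psi$ is $C^1$ and has the stated bounds. It remains to pass to the limit in \eqref{e:contr}.
\end{proof}

We can now realize an arbitrary Kolmogorov system $\dot z_i=z_iF_i(z)$.

\begin{thm}\label{thm:univ}
Let $n\ge0$, $F\in C^1([0,1]^n,\R^n)$ and $\eta>0$, and prescribe an ordering of the species $a,b,1,\dots,n$. For every sufficiently large value of the ratio $D_*/D$, there is a chemostat \eqref{e:chem} with the following properties.
\begin{enumerate}
\item[\rm(i)] All species have removal rate $D_*$, and $\cR<\cR_*$. The $f_i$ are smooth and bounded, with $f_i'>0$ and $f_i''<0$. The $\lambda_i$ are distinct, less than $S^0$, and in the prescribed order.
\item[\rm(ii)] A piece of the section $\{S=1,\ \dot S>0\}$ has $C^1$ coordinates $(y,z)\in\R^2\times\R^n$, in which $x_a,x_b>0$ and $z_i$ is a constant positive multiple of $x_i/x_a$. For $|y|\le1$ and $z\in[0,1]^n$, the first return map is defined and satisfies
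$$|y^+|\le\chi|y|,\qquad z_i^+=z_i\exp\big(\tau\tilde F_i(y,z)\big).$$
Here $\chi\in(0,1)$ and $\tau\in(0,\eta)$ are constants, and $\tilde F(y,z)-F(z)$ has $C^1$ norm less than $\eta$.
\end{enumerate}
\end{thm}

\begin{proof}
Polynomials are dense in $C^1([0,1]^n)$, so we may assume that $F$ is a polynomial of degree at most $k-1$, with $k\ge1$. For small $\eps$, put
$$Z_\eps=\eps^kF(\hat p/\eps)\in\cP_k,\qquad H=H^{Z_\eps},\qquad \delta=\eps^{k+1},\qquad \tau=\delta\eps^k .$$
The coefficients of $Z_\eps$ are polynomials in $\eps$ that vanish at $0$. So Lemma \ref{lem:jet} applies, and $H$ is smooth in $\eps$. If $n=0$, take $k=1$ and omit $H$ and $z$. Define the chemostat by \eqref{e:par}, with the $\theta_i$ in the prescribed order. Property (i) holds for all small $\eps>0$, by the discussion following \eqref{e:par}. The ratio $D_*/D=1/(\kappa\delta^3)$ takes all large values.

Write $u=(E-1,\,q_b-1/2)$ and $\hat q=(q_1,\dots,q_n)$. Regard $V=(\cE,\,q_b\Lambda_b)$ as a smooth function of $(u,\hat q,\eps)$. By Lemma \ref{lem:res}, $V(0,0,\eps)=0$ and $\partial_uV(0,0,\eps)=J$. Let $B=\partial_{\hat q}V(0,0,0)$, and introduce $(v,z)$ by
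$$\hat q=\tfrac32\eps z,\qquad u=\eps v-J^{-1}B\hat q .$$
All remainders below are smooth functions of $(\eps,v,z)$ near $\eps=0$. A smooth function that is $O(\eps^j)$ equals $\eps^j$ times a smooth function, so the estimates hold in $C^2$ on bounded sets of $(v,z)$.

We have $E-1=O(\eps)$ and
$$\hat p=\frac{\hat q}{1+q_b+q_1+\dots+q_n}=\eps z+O(\eps^2).$$
Since $\cT(H)=Z_\eps$, Taylor's formula gives, for $1\le i\le n$,
$$\Lambda_i=\eps^kF_i(\hat p/\eps)+O(\eps^{k+1})=\eps^k\big(F_i(z)+O(\eps)\big).$$
As $\delta^2=\tau\eps$, it follows from \eqref{e:ret} that
\begin{equation}\label{e:zmap}
z_i^+=z_i\exp\big(\tau[F_i(z)+O(\eps)]\big).
\end{equation}
In particular $z^+-z=O(\delta\eps)$. Next, $V=Ju+B\hat q+O(\eps^2)=\eps Jv+O(\eps^2)$, while \eqref{e:ret} gives $u^+=u+\delta V+O(\delta^2)$. Since $\delta\le\eps^2$,
\begin{equation}\label{e:vmap}
v^+-v=\eps^{-1}(u^+-u)+\tfrac32J^{-1}B(z^+-z)=\delta Jv+O(\delta\eps).
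\end{equation}

Multiply $z^+-z$ and the remainder in \eqref{e:vmap} by a fixed smooth cutoff of compact support, equal to $1$ near $\{|v|\le2\}\times[0,1]^n$. Lemma \ref{lem:graph} applies to the resulting map when $\eps$ is small. Put $y=v-\psi(z)$ and $\chi=1-c\delta$. For $|y|\le1$ and $z\in[0,1]^n$ the cutoff has no effect, so $|y^+|\le\chi|y|$. Because $\|\nabla\psi\|\le1$, the remainder in \eqref{e:zmap} is still $O(\eps)$ in $C^1$ as a function of $(y,z)$. This proves (ii).
\end{proof}

We return to the labels $1,\dots,N$ and answer the question raised in Section \ref{sec:int}.

\begin{thm}\label{thm:surv}
Let $N\ge2$, and let $A\subset\{1,\dots,N\}$ have at least two elements. There is a chemostat with the properties in Theorem \ref{thm:univ}{\rm(i)}, with
$$\lambda_1<\lambda_2<\dots<\lambda_N<S^0,\qquad D_1=\dots=D_N>D,$$
that has a hyperbolic attracting periodic orbit on which $x_i>0$ exactly for $i\in A$. Such an orbit persists under all small changes of $D,S^0,D_1,\dots,D_N$ and all $C^1$-small changes of the $f_i$. In particular, the competitive exclusion principle is false for every $N\ge2$.
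\end{thm}

\begin{proof}
Take two elements of $A$ as the residents, and let $A'$ be the rest of $A$. Apply Theorem \ref{thm:univ} with small $\eta$, taking $F_i(z)=1-2z_i$ for $i\in A'$ and $F_i=-1$ for $i\notin A$.

Consider the face of $[0,1]^n$ on which $z_i=0$ for $i\notin A$. The map $z_i\mapsto z_i+\frac12\tilde F_i(0,z)$, $i\in A'$, is a contraction of this face, with values $\frac12+O(\eta)$. Its fixed point $z^*$ satisfies $\tilde F_i(0,z^*)=0$ for $i\in A'$. Hence $(0,z^*)$ is a fixed point of the return map.

Since $\{y=0\}$ is invariant, the derivative of the return map at $(0,z^*)$ is block triangular. The $y$-block has norm at most $\chi$. The $z$-block is $(1-\tau)\mathrm{Id}+O(\tau\eta)$. For small $\eta$, all eigenvalues thus lie inside the unit circle. The orbit through this point is not an equilibrium, because $\dot S>0$ on the section. It is the required periodic orbit.

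A hyperbolic attracting periodic orbit has a unique continuation under $C^1$-small perturbations. The same is true within the subspace $\{x_i=0,\ i\notin A\}$, which stays invariant. So the continued orbit carries the same species. Its basin is open, and therefore contains initial values with all coordinates positive. The solutions starting there do not converge to $\mathbf e$.
\end{proof}

\begin{cor}\label{cor:chaos}
There is a chemostat with five species and the properties in Theorem \ref{thm:univ}{\rm(i)} that has a compact attracting set on which all species are present and every orbit has a positive Lyapunov exponent.
\end{cor}

\begin{proof}
Take a smooth vector field $Y$ on $\R^3$ with a nontrivial hyperbolic attractor, for example a suspension of Plykin's attractor \cite{Ply} in a solid torus. After rescaling and cutting off, we may assume that $Y$ is supported in $(0,1)^3$. By hyperbolicity there are a compact neighborhood $U\subset(0,1)^3$ of the attractor, a continuous cone field on $U$, and a time $t_0$ with the following properties. The time-$t_0$ map sends $U$ into its interior, sends cones strictly into cones, and stretches their vectors by a factor greater than $2$. These properties are open in the $C^1$ topology.

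Apply Theorem \ref{thm:univ} with $F_i=Y_i/z_i$. On $\{y=0\}$ the return map is $\Psi(z)=z+\tau(Y(z)+O(\eta))$, with the error measured in $C^1$. Let $m=\lfloor t_0/\tau\rfloor$. By convergence of Euler's scheme for the flow and its variational equation, $\Psi^m$ tends in $C^1(U)$ to the time-$t_0$ map as $\eta\to0$. For small $\eta$, it therefore has the same three properties.

Since $|y^+|\le\chi|y|$, the set $\{0\}\times\bigcap_{j\ge0}\Psi^{jm}(U)$ is attracting for the $m$-th iterate of the return map. The return times are bounded, so the orbits through this set form a compact attracting set for \eqref{e:chem}. Along each of them, vectors in the cones grow exponentially.
\end{proof}

\section{Discussion and Examples}\label{sec:ex}
\subsection{Discussion}
When removal is slow, the ranking of break-even concentrations decides the outcome. When it is fast, the ranking places no restriction on which sets of two or more species can survive together. For comparison, we recall the standard earlier criterion, stated here for increasing growth functions.

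\begin{thm}[Wolkowicz and Lu \cite{WL}]\label{thm:WL}
Assume \eqref{e:order}, and put
$$\omega_i(s)=\frac{f_i(s)\,\big(f_1(s)-D_1\big)}{\big(f_i(s)-D_i\big)(S^0-s)} .$$
Suppose that $\sup_{0<s<\lambda_1}\omega_i(s)\le\inf_{\lambda_i<s<S^0}\omega_i(s)$ for each $i\ge2$ with $\lambda_i<S^0$. Then every solution with positive initial values converges to $\mathbf e$.
\end{thm}

Theorem \ref{thm:surv} shows that the condition on $\omega_i$ cannot simply be dropped, even if concavity is assumed. By \eqref{e:par}, it also shows that Hsu's theorem \cite{Hsu} can fail once small bumps are added to Monod functions. On the other hand, Theorem \ref{thm:excl} needs no comparison between growth functions and, unlike the gap conditions in \cite{WX,Li}, no lower bound on the differences $\lambda_i-\lambda_1$. All our counterexamples have $\cR<\cR_*$. So the bound $1$ in Theorem \ref{thm:excl}(b) can be improved by at most an absolute constant factor, whatever the number of species.

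The counterexamples have limits. The equilibrium $\mathbf e$ remains locally stable, so the outcome depends on the initial values. The construction is perturbative: the ratio $D_*/D$ is large, the $\lambda_i$ are close together, and we have not estimated the constants. We do not know the best bound in Theorem \ref{thm:excl}(b), nor whether condition (a) can be relaxed to $D_i\le CD$ for some $C>1$.

\subsection{Examples}
\begin{example}
Let $N=2$, $D=1$, $S^0=100$, $D_1=1/2$, $D_2=1$, and
$$f_1(s)=\frac{s^4}{1+s^4},\qquad f_2(s)=\frac{2s}{1.01+s}.$$
Then $\lambda_1=1$, $\lambda_2=1.01$, and
$$\omega_2(s)=\frac{s(s^4-1)}{(s-1.01)(1+s^4)(100-s)} .$$
Since $\omega_2(3/4)>0.015$ and $\omega_2(5)<0.014$, Theorem \ref{thm:WL} does not apply. By Theorem \ref{thm:excl}(a), every solution with $x_1(0)>0$ converges to $(1,198,0)$.
\end{example}

\begin{example}
Let $D=1$, and give every species the death rate $0.1$, so that $D_*=1.1$. The condition $\cR<1$ reads $\max_if_i(S^0)<12.1$. Under this bound and \eqref{e:order}, exclusion holds for any number of species and any increasing growth functions.
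\end{example}

\begin{example}
Take $N=3$ and $A=\{2,3\}$ in Theorem \ref{thm:surv}, and read \eqref{e:chem} as an SIR model with three strains. By \eqref{e:par}, strain 1 has both the lowest break-even concentration and the largest basic reproduction number $f_i(S^0)/D_i$. It can invade the endemic equilibrium of either rival. However, its threshold against the invariant measure $\mu$ of their joint cycle is negative. For an open set of positive initial values,
$$\lim_{t\to\infty}\frac{\ln x_1(t)}t=r_1(\mu)<0,$$
so strain 1 dies out exponentially fast while strains 2 and 3 persist.
\end{example}

\end{document}
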